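\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathcal{T}}
\newcommand\M{\mathcal{M}}
\newcommand\Lin{\mathcal{L}}
\newcommand\V{\mathcal{V}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sk}{Skel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Nearly optimal isoperimetric meshes in three dimensions based on a packing of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that produces tetrahedral meshes of size $h$ and bounded aspect ratio in which the shortest edge path between two nodes at distance $D$ is too long by at most $h\,e^{O(\sqrt{\log(D/h)})}$. We also prove that an excess of order $h\log(D/h)$ is unavoidable. The best possible relative error is therefore $(h/D)^{1-o(1)}$. The algorithm is based on a family of well-separated lines, obtained from an arithmetic group, that comes within $O(\sqrt r)$ of every segment of length $r$. The same results hold in every dimension $d\ge5$.
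\end{abstract}

\section{Introduction}

Cohesive finite element methods simulate fracture by letting a body come apart along the boundaries between mesh cells, and they charge energy in proportion to the size of the crack. A crack that ought to be straight is forced to zigzag and is overcharged. On ordinary meshes the overcharge is a fixed percentage that refinement does not remove. Ganguly, Vavasis and Papoulia \cite{GVP} measured this defect by the \emph{deviation ratio}, which compares shortest edge paths with true shortest paths. Using pinwheel tilings, they built planar meshes that are \emph{isoperimetric}, meaning that edge paths attain the correct length in the limit. They asked whether another construction converges faster, and whether anything similar exists in three dimensions. Rimoli and Rojas \cite{RR} later named the lack of a three-dimensional version as a drawback of the method.

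In this paper we construct isoperimetric meshes in three dimensions and determine the best possible exponent in their rate of convergence. Our algorithm, called SKEW, takes a well-shaped mesh of size $h$ of a polyhedral region, or of all of space. It returns a well-shaped mesh of comparable size in which any two nodes at geodesic distance $D$ are joined by an edge path of length at most
\[
D+Ch\exp\sqrt{2\log(2+D/h)} .
\]
The excess is less than any positive power of the number of cells that the path traverses. No mesh with a comparable number of cells of size $h$ can keep the excess below $ch\log(D/h)$.

The construction exploits the fact that lines in space can pass each other without meeting. This matters because two edges of a well-shaped mesh cannot meet at a small angle. To offer a straight route near every segment, the mesh must contain so many lines that they fill a fixed fraction of its volume, and lines placed at random at this density would collide constantly. Our main step is an arithmetic choice of lines for which there is no collision at all.

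Section~\ref{sec:back} reviews earlier work. In Section~\ref{sec:dev} we define the deviation ratio and prove the lower bound. The lines are constructed in Section~\ref{sec:three} for $d=3$ and in Section~\ref{sec:high} for $d\ge5$; we do not know whether they exist for $d=4$. Section~\ref{sec:algo} describes the algorithm and Section~\ref{sec:aspect} bounds the aspect ratio of its output. The main result, Theorem~\ref{thm:main}, is in Section~\ref{sec:iso}. We show there too that the meshes can be made to approximate the area of surfaces at the same time. The constants in our bounds are very large, and we make no claim that the algorithm is practical as it stands.

\section{Pinwheel tilings and highways}
\label{sec:back}

In this section cells have unit size and $D$ is the distance between two nodes. Radin and Sadun \cite{RS} proved that edge paths in the pinwheel tiling have length $D+o(D)$, and \cite{GVP} extended this to meshes of polygons. Neither proof gives a rate. Cai et al.\ \cite{Cai} showed that the relative error of the pinwheel tiling is $O((\log\log D)^{-\xi})$ for some $\xi>0$. Conway and Radin \cite{CR} constructed a tiling of space whose tiles have a dense set of orientations. We know of no earlier rate of convergence for edge paths in three-dimensional meshes.

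The closest work to ours concerns planar graphs whose edge lengths need not be Euclidean. Cai et al.\ \cite{Cai} weighted the square grid so that its distances are $D+O(D^{8/9})$, by laying out \emph{highways} in many directions and at many scales. Pach and Tardos \cite{PT} adapted the idea to obtain an error $o(D^{5/6})$ in unweighted planar graphs. We borrow the idea of highways from these papers. Burago and Ivanov obtained a bounded error with a nonplanar weighted graph on $\Z^2$; see the account in \cite{PT}. Theorem~\ref{thm:lower} shows that a bounded error is impossible in a mesh, where each edge has its Euclidean length.

Aldous and Kendall \cite{AK} showed that planar networks built from Poisson lines have mean excess $O(\log D)$, and they proved a lower bound of order $\sqrt{\log D}$ for such mean excesses. Their lines cross at arbitrarily small angles, so they cannot be edges of a well-shaped mesh.

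Our family of lines is a packing of congruent infinite cylinders. A packing of positive density with no two cylinders parallel was found by Kuperberg \cite{Kup}. What we need in addition is that all positions and directions be represented at all scales. The use of homogeneous dynamics to build a discrete set that comes near every long segment appears in the work of Solomon and Weiss \cite{SW} on point sets.

\section{The deviation ratio}
\label{sec:dev}

A \emph{region} $\Omega$ is either $\R^d$ or a connected union of finitely many closed $d$-simplices. A \emph{mesh} $\T$ is a locally finite, face-to-face subdivision of $\Omega$ into $d$-simplices, called cells. It is \emph{$(h,\sigma)$-regular} if every cell has diameter at most $h$ and contains a ball of radius $\sigma h$. Every region has such meshes for all small $h$, with $\sigma$ independent of $h$ \cite{EG}.

Let $\Sk(\T)$ be the union of the edges, and let $\Vert p-q\Vert_\Omega$ be the length of a shortest path in $\Omega$. Following \cite{GVP}, put
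\[
\dev_l(\T)=\sup\left\{\frac{\dist_{\Sk(\T)}(p,q)}{\Vert p-q\Vert_\Omega}:\ p,q\text{ nodes},\ |p-q|\ge l\right\}.
\]
For $x\in\Omega$, let $n(x)$ be a vertex of a cell containing $x$, chosen measurably and with $n(p)=p$ for nodes. The letters $c$ and $C$ denote positive constants that may change from line to line.

We begin with the lower bound. It uses only the size and number of the cells. For an $(h,\sigma)$-regular mesh, the number $A$ below depends only on $d$ and $\sigma$.

\begin{theorem}
\label{thm:lower}
Let $d\ge2$ and let the cells of $\T$ have diameter at most $h$. Suppose that $\Omega$ contains a ball of radius $3l$ that meets at most $A(l/h)^d$ cells. If $l/h\ge C$, then
\[
\dev_l(\T)\ge 1+c\,\frac hl\log\frac lh ,
\]
where $c$ and $C$ depend only on $d$ and $A$.
\end{theorem}

\begin{proof}
Take $h=1$, center the ball at $0$, and put $D=l+2$. Choose a point $z\in B(0,D)$ and a unit vector $\theta$ uniformly and independently. Let $p=n(z)$ and $q=n(z+D\theta)$, so that $|p-q|\ge l$ and $\Vert p-q\Vert_\Omega\le D+2$. Let $\pi:[0,L]\to\Sk(\T)$ be a shortest edge path from $p$ to $q$, parametrized by arc length, and let $e=L-\Vert p-q\Vert_\Omega$.

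Put $y(s)=\pi(s)-p-s\theta$. Since $(q-p)\cdot\theta\ge D-2$,
\[
\int_0^L|y'|^2\,ds=2\bigl(L-(q-p)\cdot\theta\bigr)\le 2(e+4).
\]
Hardy's inequality $\int|y|^2s^{-2}\le4\int|y'|^2$ then gives
\begin{equation}
\label{eq:hardy}
\int_0^LF(s)\,ds\le10(e+4),\qquad\text{where } F(s)=|y'(s)|^2+\frac{|y(s)|^2}{s^2}.
\end{equation}

Fix a small $\eta\in(0,1)$, and let $r$ be a power of two with $1/\eta\le r\le D/4$. Call $s\in[r,2r]$ \emph{straight} if $F(s)\le\eta/r$. For almost every straight $s$, the point $x=\pi(s)$ satisfies two conditions. The edge through $x$ has a unit tangent within $\sqrt{\eta/r}$ of $\theta$, and
\[
|x-z-s\theta|\le1+2\sqrt{\eta r}\le3\sqrt{\eta r}.
\]
For a fixed point $x$ inside an edge, the first condition confines $\theta$ to two caps. Given $\theta$, the second confines $z$ to a tube of length $O(r)$. The probability that both hold for some $s\in[r,2r]$ is at most
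\[
C(\eta/r)^{(d-1)/2}\cdot r(\eta r)^{(d-1)/2}D^{-d}=C\eta^{d-1}rD^{-d}.
\]
The path is simple, and for $s\le 2r$ it stays in $B(0,3l)$, where the edges have total length at most $CAD^d$. So the straight values of $s$ have expected measure at most $CA\eta^{d-1}r$. Choose $\eta$ to make this at most $r/2$. Then the expectation of $\int_r^{2r}F$ is at least $\eta/2$.

Summing over $r$ and using (\ref{eq:hardy}), we find that the expectation of $e$ is at least $c\log D-C$. Some pair $p,q$ has at least this excess.
\end{proof}

\section{A packing of lines in three dimensions}
\label{sec:three}

A family $\Lin$ of lines in $\R^d$ is a \emph{highway system} if there is a constant $C_0$ such that
\begin{enumerate}
\item[(H1)] any two of the lines are at distance at least $1$;
\item[(H2)] for every $r\ge1$, any two points at distance at most $r$ lie within $C_0\sqrt r$ of one and the same line of $\Lin$.
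\end{enumerate}
Dilating a family by a fixed factor preserves (H2), with another constant. The order $\sqrt r$ cannot be improved. Indeed, by (H1) a ball of radius $r$ meets $O(r^{d-1})$ lines, and each line comes within $\delta$ of only a fraction $O((\delta/r)^{2(d-1)})$ of the pairs of points of the ball.

We describe lines in $\R^3$ by skew-symmetric $4\times4$ matrices, as in the classical theory of screws. Let $e_0,\dots,e_3$ be the standard basis of $\R^4$, and identify $\R^3$ with the span of $e_1,e_2,e_3$. Write $a\wedge b=ab^T-ba^T$. The group $G=\SL_4(\R)$ acts on skew matrices by $g\cdot v=gvg^T$, so that $g\cdot(a\wedge b)=ga\wedge gb$. We identify the rigid motion $x\mapsto Qx+z$ with the element of $G$ that acts as $Q$ on $\R^3$ and sends $e_0$ to $e_0+z$. Matrix norms in this section are operator norms.

We say that the line $\ell=x+\R\omega$ in $\R^3$ is an \emph{axis} of $v$ if
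\begin{equation}
\label{eq:axis}
v=(e_0+x)\wedge\omega+\mu,\qquad \tfrac12\le|\omega|\le2,\qquad \mu e_0=0,\qquad\Vert\mu\Vert\le2 .
\end{equation}
Any point of $\ell$ can serve as $x$. If $g$ is a rigid motion, then $g\ell$ is an axis of $g\cdot v$. A matrix may have no axis or many. Since $\omega=-ve_0$, two axes of $v$ are parallel, and they are at distance at most $8$ because $\Vert(x-x')\wedge\omega\Vert\le4$.

Let $\beta=2^{1/4}$. The ring $\Z[\beta]$ has an automorphism $t\mapsto\bar t$ that sends $\beta$ to $-\beta$. It also has an embedding $\iota$ in $\mathbb C$ that sends $\beta$ to $i\beta$, and $\iota(\bar t)$ is the complex conjugate of $\iota(t)$. Put $N=3000$ and $J=e_0\wedge e_1+e_2\wedge e_3$, so that $J^2=-I$. Define
\[
\V=\{v\in\SL_4(\Z[\beta]):\ v^T=-v,\ \ \bar v^Tv=I,\ \ v\equiv J \bmod N\}.
\]
For each $v\in\V$ that has an axis, select one. These are our lines.

\begin{lemma}
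\label{lem:sep}
Axes of two different elements of $\V$ are at distance at least $1$.
\end{lemma}

\begin{proof}
Suppose that $v,w\in\V$ have axes at distance less than $1$. Let $g$ be a translation after which both axes meet the unit ball. By (\ref{eq:axis}), $g\cdot v$ and $g\cdot w$ have norm at most $2\sqrt2+2<5$. They have determinant $1$, so their inverses have norm at most $5^3$. The traces of $vw^{-1}$ and $wv^{-1}$ do not change when $g$ acts on $v$ and $w$. Both therefore have absolute value at most $4\cdot5^4=2500$.

Let $A=vw^{-1}$. Elements of $\V$ satisfy $v^{-1}=-\bar v$. Hence $A\equiv-J^2=I \bmod N$ and $\bar A=v^{-1}w$. Also $\iota(v)$ and $\iota(w)$ are unitary, and so is $\iota(A)$. Consider the algebraic integer
\[
t=(\tr A-4)/N\in\Z[\beta].
\]
We have $|t|,|\bar t|\le2504/N$ and $|\iota(t)|\le8/N$. Its norm $t\,\bar t\,|\iota(t)|^2$ is an integer of absolute value less than $1$, so $t=0$. A unitary $4\times4$ matrix of trace $4$ is the identity. Thus $A=I$ and $v=w$.
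\end{proof}

To show that there are enough lines, we use the group
\[
\Gamma=\{\gamma\in\SL_4(\Z[\beta]):\ \bar\gamma^T\gamma=I,\ \ \gamma\equiv I\bmod N\}.
\]
Direct substitution shows that $\gamma\cdot J\in\V$ for all $\gamma\in\Gamma$. We need two classical facts.

The first is that \emph{$\Gamma$ is discrete in $G$ and $G/\Gamma$ is compact}. If a semisimple algebraic group over a totally real number field other than $\Q$ is compact at all real places but one, then its integer points form a cocompact lattice at the remaining place \cite{BHC,MT}; see also \cite[Chapter 5]{Morris}. We apply this over $\Q(\sqrt2)$ to the special unitary group of the form $\bar x^Tx$ on $\Q(\beta)^4$. That group is $\SL_4(\R)$ at the place $\sqrt2>0$ and $\mathrm{SU}(4)$ at the other. Our $\Gamma$ has finite index in its group of integer points.

The second is the mixing theorem of Howe and Moore \cite{HM}: \emph{if $a_t$ leaves every compact subset of $G$ as $t\to\infty$, and $Y,Y'\subset G/\Gamma$ are nonempty and open, then $a_tY$ meets $Y'$ for all large $t$}.

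Let $W$ be the span of $e_2,e_3$. Let $U\subset G$ be the group of matrices that fix $W$ pointwise and add vectors of $W$ to $e_0$ and $e_1$. These are the unipotent lower triangular matrices with $2\times2$ blocks. The next lemma is a form of the known minimality of horospherical flows. We include the short proof, which is Margulis's thickening argument.

\begin{lemma}
\label{lem:min}
For every neighborhood $O$ of $I$ in $G$ there is a constant $C$ with the following property. For every $g\in G$ there are $\gamma\in\Gamma$, $o\in O$ and $u\in U$ with $\Vert u\Vert\le C$ and $g\gamma=uo$.
\end{lemma}

\begin{proof}
Let $a_t=\diag(e^{-t},e^{-t},e^t,e^t)$. Choose an open neighborhood $O_1$ of $I$ with $O_1^{-1}O_1\subset O$. Every matrix near $I$ factors as $ku$, where $k$ is block upper triangular, $u\in U$, and both are near $I$. For $t\ge0$, conjugation by $a_t$ fixes the diagonal blocks of $k$ and shrinks its other block. So there is an open neighborhood $V$ of $I$ such that every element of $VV^{-1}$ has the form $ku$ with $\Vert u\Vert\le2$ and $a_tka_{-t}\in O_1$ for all $t\ge0$.

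Cover $G/\Gamma$ by finitely many sets $Vy_i$. By mixing, there is a $t\ge0$ such that every $a_tVy_i$ meets $O_1\Gamma$. Given $g$, choose $i$ with $a_{-t}g\Gamma\in Vy_i$. Then $a_tVV^{-1}a_{-t}\,g\Gamma$ meets $O_1\Gamma$, so
\[
(a_tka_{-t})(a_tua_{-t})\,g\in O_1\Gamma
\]
for some $k,u$ as above. Hence $u_1g\in O\Gamma$, where $u_1=a_tua_{-t}\in U$. Since $t$ does not depend on $g$, the norm of $u_1^{-1}$ is bounded.
\end{proof}

\begin{theorem}
\label{thm:three}
The selected axes of the elements of $\V$ form a highway system in $\R^3$.
\end{theorem}

\begin{proof}
Property (H1) is Lemma~\ref{lem:sep}. It is enough to prove (H2) for large $r$.

A skew matrix whose $(0,1)$ entry $\alpha$ is nonzero can be written uniquely as
\begin{equation}
\label{eq:coord}
\alpha\,(e_0+\xi)\wedge(e_1+\zeta)+\kappa\,e_2\wedge e_3,\qquad \xi,\zeta\in W .
\end{equation}
The parameters $(\alpha,\xi,\zeta,\kappa)$ depend continuously on the matrix, and for $J$ they are $(1,0,0,1)$. Let $O$ be the set of $o\in G$ for which $o\cdot J$ has
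\[
\tfrac12<\alpha<\tfrac32,\qquad|\kappa|<2,\qquad|\xi|<1,\qquad|\zeta|<1 .
\]
An element of $U$ translates $\xi$ and $\zeta$ and leaves $\alpha$ and $\kappa$ unchanged.

Given two points at distance at most $r$, let $g_0$ be a rigid motion that takes them into the segment $[0,re_1]$. Let $S=\diag(r^{1/2},r^{-1/2},1,1)$, and apply Lemma~\ref{lem:min} to $g=Sg_0$. We obtain $v=\gamma\cdot J\in\V$ such that $Sg_0\cdot v$ has the form (\ref{eq:coord}) with $\frac12<\alpha<\frac32$, $|\kappa|<2$ and $|\xi|,|\zeta|\le C$. Here $C$ is an absolute constant. Applying $S^{-1}$ gives
\[
g_0\cdot v=\alpha\,(e_0+\sqrt r\,\xi)\wedge(e_1+\zeta/\sqrt r)+\kappa\,e_2\wedge e_3 .
\]
For large $r$ the vector $\omega=\alpha(e_1+\zeta/\sqrt r)$ has length between $\frac12$ and $2$. So the line
\[
t\mapsto te_1+\sqrt r\,\xi+t\zeta/\sqrt r
\]
is an axis of $g_0\cdot v$. It passes within $2C\sqrt r$ of every point of $[0,re_1]$. Thus $v$ has an axis within $2C\sqrt r$ of both given points, and its selected axis is within $2C\sqrt r+8$ of them.
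\end{proof}

\noindent{\bf Remark.} The lines that meet a given bounded set can be listed by a finite search. For such a line, $v$ is bounded by (\ref{eq:axis}), and hence so is $\bar v=-v^{-1}$, while $\iota(v)$ is unitary. This bounds the integer coefficients of the entries of $v$.

\section{Generalization to higher dimensions}
\label{sec:high}

In any dimension at least three there is a simple construction that serves a cone of directions. It uses lattices of matrices with determinants bounded away from zero, a device also used in coding theory \cite{BRV}. The lines for different cones would collide. We keep them apart with the help of Theorem~\ref{thm:three}.

\begin{lemma}
\label{lem:cone}
For $m\ge2$ there is a family of lines in $\R\times\R^m$ that satisfies {\rm(H1)}, and that satisfies {\rm(H2)} for pairs $(t,y),(t',y')$ with $\Vert y-y'\Vert_\infty\le|t-t'|$.
\end{lemma}

\begin{proof}
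There is a central division algebra of degree $m$ over $\Q$ that splits over $\R$ \cite[\S32]{Reiner}. An order in it is a full lattice $\Lambda$ in the space of real $m\times m$ matrices. The determinant is the reduced norm, so $|\det X|\ge1$ for every nonzero $X\in\Lambda$. For $g\in\SL_m(\R)$, the lattice $\Lambda g$ has the same covolume and the same property. Its nonzero elements therefore have Euclidean norm at least $1$. By Minkowski's theorem on successive minima, every matrix is within $C_1$ of $\Lambda g$, where $C_1$ does not depend on $g$.

Write $X_1,\dots,X_m$ for the columns of $X$, and put $A=C_1+\sqrt m$. Take the lines $y=X_1+tX_2$ for those $X\in\Lambda$ with $|X_2|,\dots,|X_m|\le A$. If $Y$ is the difference of two distinct such matrices, then for every $t$,
\[
1\le|\det(Y_1+tY_2,Y_2,\dots,Y_m)|\le|Y_1+tY_2|\,(2A)^{m-1}.
\]
Since the slopes are at most $A$, the two lines are at distance at least $(2A)^{1-m}/(1+A)$. A fixed dilation will give (H1).

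Two points as in the statement, at distance at most $r$, lie on a segment $y=y_0+(t-t_0)w$, $t_0\le t\le t_0+r$, with $|w|\le\sqrt m$. The map
\[
X\mapsto\bigl((X_1+t_0X_2)/\sqrt r,\ \sqrt r\,X_2,\ X_3,\dots,X_m\bigr)
\]
is right multiplication by an element of $\SL_m(\R)$. Choose $X\in\Lambda$ whose image is within $C_1$ of $(y_0/\sqrt r,\sqrt r\,w,0,\dots,0)$. Then $|X_2|,\dots,|X_m|\le A$, and the line of $X$ stays within $2C_1\sqrt r$ of the segment.
\end{proof}

\begin{theorem}
\label{thm:high}
There is a highway system in $\R^d$ for every $d\ge5$.
\end{theorem}

\begin{proof}
Write $\R^d=\R^3\times\R^m$ with $m\ge2$. Dilate the system of Theorem~\ref{thm:three} by $2m+1$. For each of its lines $\ell$, choose a unit normal $\nu$ and form the parallel lines $\ell_i=\ell+i\nu$ for $0\le i\le m$. The affine subspaces $\ell_i\times\R^m$, over all $\ell$ and $i$, are at distance at least $1$ from one another. Each has Cartesian coordinates $y_0,\dots,y_m$, where $y_0$ is arc length along $\ell$. In $\ell_i\times\R^m$ place the family of Lemma~\ref{lem:cone}, with $y_i$ in the role of $t$. The union of these families satisfies (H1).

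Take two points at distance at most $r$. Their projections to $\R^3$ are within $C\sqrt r$ of some $\ell$. Project the two points to $\ell\times\R^m$, and let $y_i$ be the coordinate in which the images differ most. Translate the images by $i\nu$ and apply Lemma~\ref{lem:cone} in $\ell_i\times\R^m$. This proves (H2).
\end{proof}

\section{Meshing an arbitrary region}
\label{sec:algo}

We now modify a given mesh so that its edges contain the highways. Figure~\ref{fig:algo} states the algorithm for a list of \emph{flats}, that is, affine subspaces of dimension between $1$ and $d-1$. We assume that each bounded set meets only finitely many flats of the list. Put $R=2^d$. In the main application the list consists of the lines of $b\Lin$, where $\Lin$ is a highway system and the \emph{spacing} $b$ is at least $3Rh$.

A flat is an intersection of orthogonal hyperplanes, and the algorithm cuts the mesh along one of these hyperplanes in each round. A cut that passes too near a node would create a thin cell, so such nodes are first moved onto the hyperplane. This device is familiar from isosurface meshing \cite{LS}. Feuvrier \cite{Feu} gave a different way to join well-shaped polyhedral complexes with prescribed orientations.

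\begin{figure}[ht]
\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{center}{\bf Algorithm SKEW}\end{center}
The input is an $(h,\sigma)$-regular mesh $\M_1$ of $\Omega$ and a list of flats $F_1,F_2,\dots$. Set $h_j=2^{j-1}h$ and $\sigma_1=\sigma$. The later $\sigma_j$ are given by Lemma~\ref{lem:round}.

\smallskip
For each flat $F$ of dimension $k$, choose affine functions $f_{F,1},\dots,f_{F,d-k}$ that vanish on $F$ and have orthonormal gradients. For $j=1,\dots,d-1$, obtain $\M_{j+1}$ from $\M_j$ as follows.
\begin{enumerate}
\item Assign each node not on $\partial\Omega$ to the first flat $F$ within distance $Rh$ of it, if there is one. If $j>d-\dim F$, ignore the nodes assigned to $F$ in this round.
\item Let $\tau=\sigma_j/(d+1)$. If a node $p$ is assigned to $F$ and $|f_{F,j}(p)|<\tau h_j$, project $p$ orthogonally onto the hyperplane $f_{F,j}=0$.
\item List the edges whose two ends are assigned to the same flat $F$ and have strictly opposite signs of $f_{F,j}$. Taking these edges in any order, insert a node at the zero of $f_{F,j}$, and divide each cell containing the edge into two at that node.
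\end{enumerate}
The output is $\T=\M_d$.
\end{minipage}}
\end{center}
\caption{The steps of the SKEW algorithm.}
\label{fig:algo}
\end{figure}

The division of the cells around an edge in step 3 is a stellar subdivision, so the mesh stays face-to-face. It leaves all other edges intact. Each cell is affected finitely often, so the step makes sense for infinite meshes as well. We call the cells of $\M_{j+1}$ that arise from a cell of $\M_j$ its \emph{children}.

\section{Analysis of aspect ratio}
\label{sec:aspect}

\begin{lemma}
\label{lem:round}
If $\M_j$ is $(h_j,\sigma_j)$-regular, then $\M_{j+1}$ is an $(h_{j+1},\sigma_{j+1})$-regular mesh of $\Omega$, where $\sigma_{j+1}>0$ depends only on $d$ and $\sigma_j$. If all vertices of a cell are assigned to $F$ and $j\le d-\dim F$, then $f_{F,j}$ does not change sign on any child of that cell.
\end{lemma}

\begin{proof}
Let $w$ be the piecewise affine function that interpolates the displacements in step 2. It vanishes on $\partial\Omega$, and we extend it by zero. Every altitude of a cell is at least $2\sigma_jh_j$, so the barycentric coordinates have gradients of length at most $1/(2\sigma_jh_j)$. Therefore $w$ has Lipschitz constant at most
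\[
(d+1)\,\tau h_j/(2\sigma_jh_j)=\tfrac12 .
\]
It follows that $x\mapsto x+w(x)$ is a homeomorphism of $\R^d$ that maps $\Omega$ onto itself. The moved cells form a mesh. They have diameter at most $3h_j/2$ and contain balls of radius $\sigma_jh_j/2$.

Both ends of an edge listed in step 3 are at least $\tau h_j$ from the hyperplane. Each of the two pieces thus has at least a fraction $2\tau/3$ of the length of the edge, and volumes are divided in the same proportion. A cell has $d(d+1)/2$ edges, so each child has at least a fraction $(2\tau/3)^{d(d+1)/2}$ of the volume of the moved cell. The inradius of a simplex is $d$ times its volume divided by its surface area. This gives the regularity.

For the last claim, consider an edge of a child. Either it has a new node as an end, and $f_{F,j}$ vanishes there, or it is an edge of the moved cell that was not listed. In neither case do its ends have strictly opposite signs.
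\end{proof}

\begin{theorem}
\label{thm:aspect}
The output $\T$ of SKEW is $(2^{d-1}h,\sigma')$-regular, where $\sigma'>0$ depends only on $d$ and $\sigma$. Let $x\in F_i\cap\Omega$ be at distance more than $Rh$ from $\partial\Omega$ and more than $2Rh$ from $F_1,\dots,F_{i-1}$. Then $x$ lies on a face of $\T$ of dimension at most $\dim F_i$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:round}. Write $F=F_i$. Let $K$ be a cell of $\T$ containing $x$, and let $K_j$ be its ancestor in $\M_j$. Round $j$ moves no point by more than $h_j$. So $K_j$ has a point within $2^{d-1}h$ of $x$, and all its vertices are within $Rh$ of $x$. They are therefore assigned to $F$ in round $j$.

For $j\le d-\dim F$, Lemma~\ref{lem:round} shows that $f_{F,j}$ does not change sign on $K_{j+1}$. Later rounds move the vertices of the ancestors of $K$ only in directions orthogonal to $\nabla f_{F,j}$. Hence $f_{F,j}$ does not change sign on $K$. Consider the face of $K$ that has $x$ in its relative interior. Since $f_{F,j}(x)=0$, the function $f_{F,j}$ vanishes on this face. This holds for every $j$, so the face lies in $F$.
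\end{proof}

\section{Isoperimetry of the final mesh}
\label{sec:iso}

We come to the main result. Put
\[
\varphi(t)=\exp\sqrt{2\log(2+t)},
\]
so that $\varphi(t)=t^{o(1)}$ as $t\to\infty$.

\begin{theorem}
\label{thm:main}
Let $d=3$ or $d\ge5$, let $\Lin$ be the highway system of Theorem~\ref{thm:three} or~\ref{thm:high}, and let $b\ge3Rh$. Apply SKEW to an $(h,\sigma)$-regular mesh of a region $\Omega\subset\R^d$, with a list that begins with the lines of $b\Lin$. Then any two nodes $p,q$ of the output $\T$ satisfy
\[
\dist_{\Sk(\T)}(p,q)\le\Vert p-q\Vert_\Omega+Cb\,\varphi\bigl(\Vert p-q\Vert_\Omega/b\bigr).
\]
The constant $C$ depends only on $d$, $\sigma$ and the shape of $\Omega$.
\end{theorem}

\begin{proof}
Choose units so that $b=1$. The cells then have diameter at most $1$. By Theorem~\ref{thm:aspect} and (H1), every point of a line of $\Lin$ that lies in $\Omega$ at distance at least $1$ from $\partial\Omega$ belongs to $\Sk(\T)$.

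For $x,y\in\Omega$, put $\delta(x,y)=\dist_{\Sk(\T)}(n(x),n(y))$. This function obeys the triangle inequality. We have
\begin{align}
\delta(x,y)&\le C(|x-y|+1)&&\text{if }[x,y]\subset\Omega,\label{eq:crude}\\
\delta(x,y)&\le|x-y|+4&&\text{if }[x,y]\subset\Sk(\T).\label{eq:exact}
\end{align}
For (\ref{eq:crude}), note that the segment meets $O(1+|x-y|/h)$ cells, whose edges form a connected graph. For (\ref{eq:exact}), note that $x$ lies on an edge of a cell that has $n(x)$ as a vertex, and likewise for $y$.

Let $P$ be one of the simplices whose union is $\Omega$, or let $P=\R^d$ if $\Omega=\R^d$. Define
\[
e(r)=\sup\{\delta(x,y)-|x-y|:\ x,y\in P,\ |x-y|\le r\}.
\]
This is nonnegative, nondecreasing, and finite by (\ref{eq:crude}). We shall prove that $e(r)\le C\varphi(r)$.

\smallskip
\emph{Finding a highway.} We claim that there are constants $r_*$ and $C_2\ge1$ with the following property. If $x,y\in P$ and $r=|x-y|\ge r_*$, there is a segment $[x',y']\subset P\cap\Sk(\T)$ with $|x-x'|,|y-y'|\le C_2\sqrt r$.

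For $P=\R^d$ this is (H2). Otherwise let $B(z,\rho)$ be the inscribed ball of $P$, and let $\kappa\rho$ be the diameter of $P$. Put $s=(C_0+2)\sqrt r/\rho$. Since $r\le\kappa\rho$, we have $s\le(C_0+2)\kappa/\sqrt r$, which is at most $1$ for large $r$. Contract $x$ and $y$ toward $z$ by the factor $1-s$. They move by at most $\kappa(C_0+2)\sqrt r$, and they end at distance at least $(C_0+2)\sqrt r$ from $\partial P$. By (H2), some line of $\Lin$ contains points $x',y'$ within $C_0\sqrt r$ of the contracted points. These are at distance at least $2$ from $\partial P$, and by convexity so is the segment between them. This proves the claim.

\smallskip
\emph{Entering and leaving it.} Let $4\le K\le\sqrt r/C_2$. We use the highway between the points
\[
x_1=x'+(y'-x')/K,\qquad y_1=y'-(y'-x')/K .
\]
With $\theta=(y-x)/r$, we can write
\[
x_1-x=\frac rK\theta+w_1,\qquad y_1-x_1=\Bigl(1-\frac2K\Bigr)r\theta+w_2-w_1,\qquad y-y_1=\frac rK\theta-w_2 .
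\]
Here $w_1$ and $w_2$ are convex combinations of $x'-x$ and $y'-y$, so they have length at most $C_2\sqrt r$. For $a>0$ and $v=a\theta+w$, we have
\[
|v|\le\frac{|v|^2+a^2}{2a}=\theta\cdot v+\frac{|w|^2}{2a}.
\]
The three pieces therefore have total length at most $r+C_2^2K+4C_2^2\le r+2C_2^2K$. The two outer pieces have length at most $r/K+C_2\sqrt r\le2r/K$. Apply the definition of $e$ to them and (\ref{eq:exact}) to the middle piece. We obtain
\begin{equation}
\label{eq:rec}
\delta(x,y)-r\le2e(2r/K)+2C_2^2K+4 .
\end{equation}

\smallskip
\emph{Solving the recurrence.} Let $r_j=2^{j(j-1)/2}$, so that $r_{j+1}=2^jr_j$. For $j$ beyond a constant $j_0$, we have $r_j\ge r_*$ and $4\le2^{j+1}\le\sqrt{r_j}/C_2$. Using (\ref{eq:rec}) with $K=2^{j+1}$ for $r_j<r\le r_{j+1}$ gives
\[
e(r_{j+1})\le2e(r_j)+C2^j .
\]
Together with (\ref{eq:crude}) for $j\le j_0$, this yields $e(r_j)\le Cj2^j$. For $r\ge1$, the least $j\ge1$ with $r\le r_j$ is at most $2+\sqrt{2\log_2r}$. Since $\log 2<1$, it follows that $e(r)\le C\varphi(r)$.

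\smallskip
\emph{Nonconvex regions.} The theorem is now proved for $\Omega=\R^d$. Otherwise let $\Omega$ be the union of $M$ simplices, and follow a shortest path from $p$ to $q$. From the current point, choose a simplex that contains it and a later point of the path, and advance to the last point of the path in that simplex. No simplex is used twice. So we obtain at most $M$ segments from $p$ to $q$, each within one simplex, with total length at most $\Vert p-q\Vert_\Omega$. Add the bounds for these segments.
\end{proof}

\begin{corollary}
\label{cor:rate}
Let $d=3$ or $d\ge5$. With $b=3Rh$, the output of SKEW satisfies
\[
\dev_l(\T)\le1+C\,\frac hl\exp\sqrt{2\log(2+l/h)}\qquad\text{for all }l\ge h .
\]
If $\Omega$ contains a ball of radius $3l$, then $\dev_l(\T)-1=(h/l)^{1-o(1)}$ as $h/l\to0$, and no family of regular meshes has a larger exponent.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}, because $\varphi(t)/t$ is decreasing for large $t$. The rest is Theorem~\ref{thm:lower}.
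\end{proof}

In particular, a single tiling of $\R^3$ by tetrahedra of unit order and bounded aspect ratio has edge distances $D+D^{o(1)}$ between all pairs of nodes.

Cracks in a solid are surfaces, so one also wants the faces of the mesh to measure area correctly. This can be arranged without changing the exponent for paths. Call a flat \emph{rational} if it is spanned by points with rational coordinates.

\begin{theorem}
\label{thm:faces}
Let $d=3$ or $d\ge5$, let $\Omega$ be bounded, and let $(h,\sigma)$-regular meshes of $\Omega$ be given for $h\to0$. The lists in SKEW can be chosen so that the outputs $\T_h$ have both of the following properties.
\begin{enumerate}
\item[(a)] For every fixed $l>0$, $\dev_l(\T_h)\le1+h^{1-o(1)}$.
\item[(b)] Let $F$ be a rational flat of dimension $k$, where $2\le k\le d-1$. The part of $F$ in the interior of $\Omega$ that is not covered by $k$-faces of $\T_h$ has $k$-dimensional volume tending to zero.
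\end{enumerate}
\end{theorem}

\begin{proof}
Take $b=h\log(1/h)$, and enumerate the rational flats of dimensions $2$ to $d-1$. Let the list consist of the finitely many lines of $b\Lin$ within $2Rh$ of $\Omega$, followed by the first $m$ rational flats sorted by increasing dimension. The omitted lines play no part in the algorithm, so (a) follows from Theorem~\ref{thm:main}.

Fix $m$ and one of these flats $F$. By Theorem~\ref{thm:aspect}, an uncovered point of $F$ is within $2Rh$ of $\partial\Omega$, of an earlier rational flat, or of a line. No earlier flat contains $F$, so the first two possibilities account for a volume that tends to zero.

For the third, cover $F\cap\Omega$ by $O(b^{-k})$ balls of radius $b/4$. For small $h$, each ball is within $2Rh$ of at most one line. That line accounts for $k$-dimensional volume $O(bh^{k-1})$ in the ball. The total is $O((h/b)^{k-1})$, which tends to zero. Now let $m$ tend to infinity sufficiently slowly as $h\to0$.
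\end{proof}

A closed polyhedral surface inside $\Omega$ can be perturbed so that its vertices are rational. By (b), all but a vanishing part of it then consists of mesh faces. The deformation of Federer and Fleming \cite{FF} pushes the remaining part onto the faces, and on a regular mesh it multiplies the area of that part by a bounded factor. So the surface is approximated by mesh surfaces with asymptotically no excess area.

\section{Conclusions}

Well-shaped isoperimetric meshes exist in three dimensions. Their deviation ratio can converge almost linearly in the mesh size, and it cannot converge linearly. Several questions remain.

\begin{enumerate}
\item For cells of unit size, the smallest possible excess lies between $c\log D$ and $C\exp\sqrt{2\log D}$. What is its true order? The upper bound comes from the factor $2$ in (\ref{eq:rec}), which pays separately for entering and leaving each highway.

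\item Is there a highway system in $\R^4$? Lemma~\ref{lem:cone} supplies one for a cone of directions, and Sections~\ref{sec:algo}--\ref{sec:iso} apply unchanged to any highway system.

\item How small can $C_0$ be in three dimensions? A system with a modest constant is the first thing needed to make SKEW useful in computation.

\item The pinwheel tiling has a single tile shape, whereas our cells have infinitely many. Can a tiling of space by finitely many shapes have excess $D^{o(1)}$?
\end{enumerate}

\end{document}
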